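\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cI{\mathcal I}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\va{\mathbf a}
\def\one{\mathbf 1}
\def\HH{\mathbf H}

\begin{document}

\title[Schr\"odinger means along H\"older curves]{Schr\"odinger means along H\"older curves in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical Sobolev exponent for almost everywhere convergence of solutions of the free Schr\"odinger equation in $\R^2$ along curves which are $\alpha$-H\"older in time. For every $\alpha\in(0,1/2]$ it equals
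$$\max\{1/2-\alpha/3,\ 3/4-\alpha,\ 1-2\alpha\}.$$
Together with the known value $1/3$ for $\alpha\ge1/2$, this settles, up to the endpoint, the planar case of a problem which Cho, Lee and Vargas solved on the line. The proof rests on a sharp mean value estimate with respect to measures with separated time slices, and on an incidence bound for points and lines in $\R^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
For a function $f$ on $\R^n$ we consider the \textit{Schr\"odinger means}
$$
U(t)f(x)=(2\pi)^{-n/2}\int_{\R^n}\widehat f(\xi)\,e^{i(x\cdot\xi-t|\xi|^2/2)}\,d\xi .
$$
Carleson~\cite{Car} asked for which $s$ we have $U(t)f\to f$ almost everywhere, as $t\to0$, for all $f\in H^s(\R^n)$. The critical exponent is $n/(2n+2)$. This is due to Carleson~\cite{Car} and Dahlberg and Kenig~\cite{DK} for $n=1$, and to Bourgain~\cite{Bou}, Du, Guth and Li~\cite{DGL} and Du and Zhang~\cite{DZ} for $n\ge2$.

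Cho, Lee and Vargas~\cite{CLV} replaced the vertical approach to $(x,0)$ by an approach along a curve, which may be tangent to the hyperplane $t=0$.

\begin{definition}
For $0<\alpha\le1$, let $\Gamma_\alpha$ be the set of maps $\gamma:\R^n\times[0,1]\to\R^n$ such that $\gamma(x,0)=x$ and, for some $C\ge1$,
\begin{gather*}
|\gamma(x,t)-\gamma(x,t')|\le C|t-t'|^\alpha,\\
C^{-1}|x-x'|\le|\gamma(x,t)-\gamma(x',t)|\le C|x-x'|.
\end{gather*}
Let $s_n(\alpha)$ be the infimum of those $s$ for which
$$
\lim_{t\to0}U(t)f(\gamma(x,t))=f(x)\quad\text{for almost all }x
$$
whenever $\gamma\in\Gamma_\alpha$ and $f\in H^s(\R^n)$.
\end{definition}

It is shown in~\cite{CLV} that
\begin{equation}\label{eq:CLV}
s_1(\alpha)=\max\{1/4,\ 1/2-\alpha\}.
\end{equation}
For $\alpha\ge1/2$, Li and Wang~\cite{LW} obtained convergence in the plane when $s>3/8$, and Cao and Miao~\cite{CM} reached the sharp exponent $n/(2n+2)$ in every dimension; see also the work of Minguill\'on~\cite{Min1,Min2}.

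The range $\alpha<1/2$ is of a different nature. A solution with frequencies of size $R$ is essentially constant for a time $R^{-2}$, and during this time the curve can travel
\begin{equation}\label{eq:d}
d=R^{1-2\alpha}
\end{equation}
wavelengths. In this range Minguill\'on, Soria and Vargas~\cite{MSV} have treated the model curves $x+(t^{\alpha_1},\ldots,t^{\alpha_n})$ with $\alpha=\min_j\alpha_j$, for which the critical exponent is
\begin{equation}\label{eq:MSV}
\max\{n/(2n+2),\ 1/2-\alpha\}.
\end{equation}
As far as we know, the function $s_n(\alpha)$ has not been determined for any $n\ge2$.

\subsection{New results and methods}
Here we find $s_2(\alpha)$ for all $\alpha\le1/2$. The upper bound follows from a mean value estimate for $U(t)f$ with respect to measures which satisfy an anisotropic Frostman condition. Its proof has two parts.
\begin{itemize}
\item We bound the incidences between points and lines in $\R^3$. For this we combine the Furstenberg set estimate of Ren and Wang~\cite{RW} with the hairbrush argument of Wolff~\cite{Wolff} and the radial projection argument of Orponen, Shmerkin and Wang~\cite{OSW}.
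\item We use the decoupling theorem of Bourgain and Demeter~\cite{BD} to show that a counterexample to the mean value estimate produces a configuration with too many incidences.
\end{itemize}
The idea of combining decoupling with Furstenberg estimates is due to Wang and Wu~\cite{WW}. Our iteration over scales is modelled on the refined decoupling of Guth, Iosevich, Ou and Wang~\cite{GIOW} and on the pruning of wave packets by Guth, Maldague and Wang~\cite{GMW}.

\subsection{Notation}
We write $F\ll G$ or $F=O(G)$ if $|F|\le CG$, where $C$ may depend on $\alpha$, on the curve and on a small parameter $\eps>0$. Any further dependence is shown by subscripts. We write $F\asymp G$ if $F\ll G\ll F$. The cardinality of $X$ is $\#X$, and $x_+=\max\{x,0\}$. For a matrix $M$, we denote by $\|M\|_p$ its norm from $\ell^p$ to $\ell^p$.

\section{Results}

\subsection{Convergence along H\"older curves}
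We define
$$
s(\alpha)=\begin{cases}
1/2-\alpha/3&\text{if }\ 3/8\le\alpha\le1/2,\\
3/4-\alpha&\text{if }\ 1/4\le\alpha\le3/8,\\
1-2\alpha&\text{if }\ 0<\alpha\le1/4.
\end{cases}
$$

\begin{theorem}\label{thm:main}
For any $\alpha\in(0,1/2]$ we have $s_2(\alpha)=s(\alpha)$. More precisely:
\begin{itemize}
\item[(i)] if $s>s(\alpha)$ and $\gamma\in\Gamma_\alpha$, then for any disc $\cB\subseteq\R^2$,
$$
\Bigl\|\sup_{0\le t\le1}|U(t)f(\gamma(x,t))|\Bigr\|_{L^2(\cB)}\ll_{s,\cB}\|f\|_{H^s};
$$
\item[(ii)] if $s<s(\alpha)$, then there are an $\alpha$-H\"older map $\theta:[0,1]\to\R^2$ with $\theta(0)=0$, a sequence $t_k\to0$ and $f\in H^s(\R^2)$ such that
$$
\limsup_{k\to\infty}|U(t_k)f(x+\theta(t_k))|=\infty
$$
on a set of positive measure.
\end{itemize}
\end{theorem}

As usual, (i) is proved for Schwartz functions. It then defines $U(t)f(\gamma(x,t))$ for $f\in H^s$ and almost all $x$ as a continuous function of $t$, and gives the convergence. We make no claim for $s=s(\alpha)$.

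\subsection{Measures with separated time slices}

\begin{theorem}\label{thm:mean}
Let $R,d\ge1$, and let $w$ be a measure on $\{|y|\le R\}\times[0,R]\subseteq\R^2\times\R$ such that
\begin{equation}\label{eq:w}
w(\cB\times\cI)\le|\cI|+r^2/d^2
\end{equation}
for all discs $\cB$ of radius $r\ge1$ and all intervals $\cI$ of length $|\cI|\ge1$. If $\widehat g$ is supported in the unit disc, then for any $\eps>0$,
$$
\int|U(t)g(y)|^2\,dw(y,t)\ll R^\eps\left(R^{2/3}d^{-5/3}+R^{1/2}d^{-1}+1\right)\|g\|_2^2 .
$$
\end{theorem}

In view of Theorem~\ref{thm:main}~(ii), no power of $R$ can be saved here for any $d$ of the form~\eqref{eq:d}.

\subsection{Comparison}
By~\eqref{eq:CLV}, on the line a H\"older curve costs no extra regularity as long as $\alpha\ge1/4$. In the plane we have $s(\alpha)>1/3$ for every $\alpha<1/2$, so the restriction $\alpha\ge1/2$ in~\cite{CM} cannot be relaxed. Moreover, $s(\alpha)$ exceeds the exponent~\eqref{eq:MSV} of the model curves for every $\alpha<1/2$.

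For $d=1$, Theorem~\ref{thm:mean} is the $L^2$ estimate of~\cite{DGL,DZ} for two-dimensional measures. For measures of other dimensions we refer to~\cite{DZ} and to the recent preprint~\cite{Par}. Those works concern conditions on balls of $\R^3$. In contrast, we also use~\eqref{eq:w} with $|\cI|=1$, where it says that each time slice of $w$ behaves like a $d$-separated set.

\subsection{Ideas behind the proofs}

\subsubsection*{Upper bound}
Consider an extremal counterexample to Theorem~\ref{thm:mean}, and choose at random a point of the support of $w$ and a wave packet through it. By extremality, the point is well spread along the packet. Our incidence bound, Proposition~\ref{prop:plank}, then groups the packets into planks, few of which pass through a typical point. We sum over the planks trivially, and inside a plank we use decoupling for the parabola and the paraboloid.

This suffices unless the frequencies seen from a typical point lie in a thin strip. In that case the solution is essentially constant along horizontal segments, and we gain from the separation of the time slices.

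\subsubsection*{Lower bound}
We use solutions built from Gauss sums, as in~\cite{BBCRV,Bou}. They are large near a lattice in space-time. During each short time interval on which the solution is large, we let the curve sweep a segment of length $d$ or fill a square of side $d$.

\section{Entropy and the Ren--Wang Theorem}

\subsection{Flat variables}
In this section and the next, $\delta$ tends to $0$ along a sequence, and the letters $p,q,r,s,u,v$ denote exponents of $\delta$. A \textit{variable} is a sequence of random variables, one for each $\delta$, with at most $\delta^{-O(1)}$ values. If $Y$ has values in $\R^k$, then $Y_u$ is $Y$ rounded to the grid $\delta^u\Z^k$. A \textit{refinement} consists of passing to a subsequence and replacing the probability measure by one of density at most $\delta^{-o(1)}$ with respect to it.

We call $Y$ \textit{flat}, with \textit{entropy} $H(Y)$, if it takes at most $\delta^{-H(Y)-o(1)}$ values, each with probability at most $\delta^{H(Y)-o(1)}$. Then $H(Y)$ is the limit of the Shannon entropy of $Y$ divided by $\log(1/\delta)$. Hence the conditional entropy $H(Y\mid Z)$ and the mutual information $I(Y;Y'\mid Z)$ obey the usual rules. We say that $Z$ \textit{determines} $Y$ if $H(Y\mid Z)=0$. We use the following facts freely.

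\begin{itemize}
\item[(F1)] Refinements preserve flatness and entropies. By diagonalisation, a sequence of successive refinements has a common refinement. Thus, by dyadic pigeonholing, all finite tuples from a countable family of variables can be made flat. Flatness of the roundings at rational scales implies flatness at all scales, and their entropies are Lipschitz functions of the scales. We always assume that the variables under discussion have been made flat.
\item[(F2)] Fixing a typical value of $Z$ turns $H(\cdot\mid Z)$ into $H(\cdot)$.
\item[(F3)] We may adjoin a \textit{copy of $Y$ over $Z$}, that is, a variable which, given $Z$, has the law of $Y$ and is independent of all earlier variables. The corresponding conditional mutual information vanishes in every refinement, since the tuples involved are flat once an event of probability $o(1)$ is removed.
\item[(F4)] If $Z$ determines $Y$, then $Y$ is a function of $Z$ after a refinement.
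\item[(F5)] If $H(Y_u\mid Z)>0$ for all $u>0$ and $Y'$ is a function of $Z$, then $|Y-Y'|\ge\delta^{o(1)}$ after a refinement. Indeed, for fixed $u>0$ the event $|Y-Y'|\le\delta^u$ has probability $o(1)$, since otherwise refining to it gives $H(Y_u\mid Z)=0$.
\end{itemize}

\subsection{Points and lines}
A \textit{line} is a variable $L=(A,B)\in\R^k\times\R^k$ of size at most $\delta^{-o(1)}$, viewed as the graph of $t\mapsto A+tB$. Here $k\in\{1,2\}$, and for $k=2$ we write $L^{(i)}=(A^{(i)},B^{(i)})$ for the two components. A variable $z$ is a \textit{point of $L$ at resolution $r$}, with \textit{time} $t$, if $|t|\le\delta^{-o(1)}$ and $z$ determines $t_r$ and $(A+tB)_r$. We put
\begin{equation}\label{eq:functions}
h(u)=H(L_u),\quad \tau(u)=H(L_u\mid z),\quad G=h-\tau,\quad D=G-\tau .
\end{equation}
Thus $G(u)=I(z;L_u)$ and $\tau(u)=H(B_u\mid z)$ for $u\le r$.

All definitions and statements below remain valid conditionally on a further variable, which we suppress. In particular we can \textit{restart at a scale $s$}: we condition on $L_s$, and replace $L$ by $\delta^{-s}(L-L_s)$ and $r$ by $r-s$. The functions~\eqref{eq:functions} are then replaced by their increments from $s$.

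The first part of the next result is the argument of Kaufman~\cite{Kau} and C\'ordoba~\cite{Cor}. The second part says that two points determine a line.

\begin{lemma}\label{lem:basic}
Let $z$ and $z^*$ be points of $L$ at resolution $r$, possibly equal, and let $t$ be the time of $z$.
\begin{itemize}
\item[(i)] There is $v\in[0,r]$ with $\tau(v)=0$ and
$$G(r)\ge h(v)+H(t_{r-v}\mid L_r).$$
\item[(ii)] If $H(t_u\mid L_r)>0$ for all $u>0$, then $G(r)\ge H(L_r\mid z^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (F4) we may assume that $t_r$ and $(A+tB)_r$ are functions of $z$. Let $L'$ be a copy of $L_r$ over $z$, and refine so that $|L_r-L'|+\delta^r=\delta^{v+o(1)}$. Then $L'$ determines $L_v$, so $\tau(v)=H(L_v\mid z,L')=0$. The two lines meet at time $t$ up to $\delta^{r-o(1)}$, so together they determine $t_{r-v}$. Hence
\begin{align*}
\tau(r)=H(L'\mid z,L_r)&=H(L'\mid L_r)-I(L';z\mid L_r)\\
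&\le h(r)-h(v)-H(t_{r-v}\mid L_r).
\end{align*}

(ii) Let $z'$ be a copy of $z$ over $L_r$. By (F5), the times of $z'$ and $z^*$ differ by at least $\delta^{o(1)}$, so these two points determine $L_r$. Therefore
$G(r)=I(z';L_r,z^*)\ge I(z';L_r\mid z^*)=H(L_r\mid z^*)$.
\end{proof}

\subsection{Ren--Wang Theorem}
A family $\cP$ of $\delta$-squares is a $(\delta,\kappa,C)$-set if each ball of radius $\rho\in[\delta,1]$ meets at most $C\rho^\kappa\#\cP$ of them. The same term is used for tubes, through their parameters. After point-line duality, \cite[Theorem~4.1]{RW} states the following. Let $\beta\in(0,1]$, $\kappa\in(0,2]$ and $\eps>0$. There is $\eta>0$ such that for small $\delta$, if each tube of a $(\delta,\kappa,\delta^{-\eta})$-set of tubes in the plane meets a $(\delta,\beta,\delta^{-\eta})$-set of $\asymp M$ squares, then the total number of these squares is
$$\gg M\delta^{-\min\{\kappa,(\kappa+\beta)/2,1\}+\eps}.$$

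\begin{lemma}\label{lem:RW}
Let $k=1$, $\beta\in(0,1]$ and $\kappa\in(0,2]$. If $h(u)\ge\kappa u$ and $H(t_u\mid L_r)\ge\beta u$ for $0\le u\le r$, then
$$G(r)\ge\min\{\kappa,(\kappa+\beta)/2,1\}\,r.$$
\end{lemma}

\begin{proof}
Replacing $z$ by $(t_r,(A+tB)_r)$ does not increase $G(r)$. After a refinement and an affine change of coordinates, all parameters are bounded. Discard the values of $(z,L_r)$ of atypically small probability, and then the lines which have lost more than half of their probability. By flatness, the remaining lines form a $(\delta^r,\kappa,\delta^{-o(1)})$-set, and each carries a $(\delta^r,\beta,\delta^{-o(1)})$-set of $\delta^{-H(z\mid L_r)+o(1)}$ points. We pigeonhole this number and apply the above theorem.
\end{proof}

From now on $\varphi$ is an increasing, concave, piecewise linear function with $\varphi(0)=0$ and $0<\varphi(u)\le u$ for $u>0$. In particular $\varphi$ is subadditive and $\varphi(u)-u$ is nonincreasing. We assume that $L=L_r$ and
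\begin{equation}\label{eq:spread}
H(t_u\mid L)\ge\varphi(u),\qquad 0\le u\le r .
\end{equation}

\begin{lemma}\label{lem:planar}
Let $k=1$ and let $\tau(u)>0$ for all $u>0$. Then for some $q\in[0,r]$ we have $G(r)\ge\tau(q)+\varphi(q)+r-q$.
\end{lemma}

\begin{proof}
Let $q$ be the smallest minimiser of $G(u)-u$ on $[0,r]$. Since $G(r)\ge G(q)+r-q$, it is enough to show that $D(q)\ge\varphi(q)$. We may assume that $q>0$. Put $\beta=\varphi(q)/q$ and fix $\eps>0$. Let $s\in[0,q]$ be the largest number such that
$$
D(s)\ge(\beta-\eps)s\quad\text{and}\quad h(u)-h(s)\ge\beta(u-s)\ \text{ for } u\in[s,q].
$$
By Lemma~\ref{lem:basic}~(i), the number $0$ has these properties. Suppose that $s<q$, and let $\kappa\ge\beta$ be the infimum of $(h(u)-h(s))/(u-s)$ on $(s,q]$. We apply Lemma~\ref{lem:RW} after restarting at $s$.

If $\kappa\ge2-\beta$, we get $G(q)-G(s)\ge q-s$, contrary to the choice of $q$. Otherwise let $s'>s$ minimise $h(u)-(\kappa+\eps)u$ on $[s,q]$. Then
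$$
h(s')-h(s)\le(\kappa+\eps)(s'-s),\qquad G(s')-G(s)\ge\tfrac12(\kappa+\beta)(s'-s).
$$
As $D=2G-h$, the number $s'$ also has both properties, a contradiction. Thus $s=q$, and we let $\eps\to0$.
\end{proof}

\section{Incidences between points and lines in space}

\subsection{Free scales}
Now $k=2$, and we keep the assumption~\eqref{eq:spread}.

\begin{definition}
A scale $s\in[0,r)$ is \textit{planar} if, after some refinement, there are $u\in(0,r-s]$ and a random straight line $\ell'\subseteq\R^2$ within distance $\delta^{s+u}$ of $B$, which is a function of $L$ and also a function of $(z,L_s)$. We call $(\ell',u)$ a \textit{witness}. All other scales, including $r$, are \textit{free}.
\end{definition}

A free scale remains free in any refinement. Restarting at $s$ only shifts the later free scales by $s$. Our first goal is the following bound.

\begin{prop}\label{prop:free}
If the scale $0$ is free, then
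\begin{equation}\label{eq:goal}
G(r)\ge\min_{0\le q\le r}\bigl\{\tau(q)+\varphi(q)+2(r-q)\bigr\}.
\end{equation}
\end{prop}

\subsection{Two lines through a point}\label{sec:pairs}
In Sections~\ref{sec:pairs} and~\ref{sec:rot} we assume that $r>0$ and that $0$ is free. Then $\tau(u)>0$ for all $u>0$, as otherwise the horizontal line through $B_u$ gives a witness.

Let $L^*=(A^*,B^*)$ be a copy of $L$ over $z$. By (F5) we have $|B-B^*|\ge\delta^{o(1)}$. Let $\ell$ be the straight line through $B$ and $B^*$. After refining, and interchanging the coordinates if necessary, its slope $c$ satisfies $|c|\le1$. We put
$$
\nu(u)=H(c_u\mid z,L^*),\qquad \nu'(u)=H(c_u\mid z,L).
$$

The next result is an entropy form of the radial projection theorem of Orponen, Shmerkin and Wang~\cite{OSW}, and we follow their bootstrapping argument.

\begin{lemma}\label{lem:radial}
One of the following holds:
\begin{itemize}
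\item[(a)] $z$ determines $\ell_{u_0}$ for some $u_0>0$;
\item[(b)] whenever $0\le\kappa\le1$ and $\tau(u)\ge\kappa u$ on $[0,r]$, we have $\nu(u)\ge\kappa u$ on $[0,r]$.
\end{itemize}
Moreover, we always have
\begin{equation}\label{eq:turn}
H(c_u\mid L)>0\qquad\text{for all }u>0 .
\end{equation}
\end{lemma}

\begin{proof}
Until the last paragraph, all entropies are conditional on $z$. We regard $\ell$ as a line with $k=1$, and $L$ as a point of it with time $B^{(1)}$. Since $I(L;L^*)=0$, we have
\begin{equation}\label{eq:Inu}
I(L;\ell_u)\le I(L;\ell_u\mid L^*)\le\nu(u).
\end{equation}
If $\nu(u_0)=0$ for some $u_0>0$, then $H(B_u\mid\ell_{u_0})=\tau(u)>0$ for $u>0$. Lemma~\ref{lem:basic}~(ii) now gives $H(\ell_{u_0})\le2I(L;\ell_{u_0})=0$, which is (a). The same applies to $\nu'$.

So let $\bar\nu=\min\{\nu,\nu'\}$ be positive on $(0,r]$, and let $\kappa>0$ be as in (b). Put $\lambda=\inf\bar\nu(u)/u$. Let $L^{**}$ be a copy of $L^*$ over $(z,L)$. As $\nu'>0$, the lines joining $B$ to $B^*$ and to $B^{**}$ meet at an angle at least $\delta^{o(1)}$. Hence
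$\tau(u)=H(B_u\mid L^*,L^{**})\le2\nu(u)$.
By symmetry, $\lambda\ge\kappa/2>0$.

Suppose that $\lambda<\lambda'<\kappa$, and let $s$ minimise $\bar\nu(u)-\lambda'u$ on $[0,r]$. Then $s>0$ and $\bar\nu(s)<\lambda's$. By symmetry we may assume that $\bar\nu(s)=\nu(s)$. We can also regard $B$ as the line $x\mapsto B^{(2)}-xB^{(1)}$, and $\ell_s$ as a point of it with time $c$. Restarting at $u\le s$ and using Lemma~\ref{lem:basic}~(i), we find $v\in[u,s]$ with
$$
I(\ell_s;B_s\mid B_u)\ge\tau(v)-\tau(u)+\nu'(s-v).
$$
We add $I(\ell_s;B_u)=\tau(u)-H(B_u\mid\ell_s)$ and use~\eqref{eq:Inu} to get
$$
H(B_u\mid\ell_s)\ge\kappa v+\bar\nu(s-v)-\bar\nu(s)\ge(\kappa-\lambda')u .
$$
Therefore Lemma~\ref{lem:basic}~(ii) gives $H(\ell_u)\ge2\nu'(u)\ge2\lambda u$ for $u\le s$. By Lemma~\ref{lem:RW} and~\eqref{eq:Inu},
$$
\lambda's\ge I(L;\ell_s)\ge\min\{2\lambda,\ \lambda+(\kappa-\lambda')/2,\ 1\}\,s .
$$
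This is false for $\lambda'$ close to $\lambda$. Hence $\lambda\ge\kappa$, which proves (b).

Finally, if $H(c_u\mid L)=0$ for some $u>0$, then $\nu'(u)=0$. So $\ell_u$ is determined both by $z$ and by $L$, and by (F4) the scale $0$ is planar. This proves~\eqref{eq:turn}.
\end{proof}

We now use the hairbrush argument of Wolff~\cite{Wolff}, with $L^*$ as the stem.

\begin{lemma}\label{lem:brush}
For $0\le u\le r$ we have $G(u)\ge\nu(u)+\varphi(u)$.
\end{lemma}

\begin{proof}
Let $z'$ be a copy of $z$ over $L_u$. Its time $t'$ satisfies $|t'-t|\ge\delta^{o(1)}$, and
$$
(A+t'B)-(A^*+t'B^*)=(t'-t)(B-B^*)+O(\delta^{r-o(1)}).
$$
Thus $c_u$ is determined by $(z',L^*)$, as well as by $(L_u,L^*)$. By Lemma~\ref{lem:basic}~(i), for some $v\in[0,u]$,
\begin{align*}
G(u)&\ge I(z';L_u\mid L^*)=H(c_u\mid L^*)+I(z';L_u\mid L^*,c_u)\\
&\ge H(c_u\mid L^*)+H(L_v\mid L^*,c_u)+\varphi(u-v).
\end{align*}
Since $L_v$ and $L^*$ determine $t_v$, the first two terms add up to at least
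$$
H(c_u,t_v\mid L^*)=H(t_v\mid L^*)+H(c_u\mid L^*,t_v)\ge\varphi(v)+\nu(u).
$$
It remains to use the subadditivity of $\varphi$.
\end{proof}

The point of the following lemma is that planar scales which come after a free scale cause no loss.

\begin{lemma}\label{lem:absorb}
For any $p\in[0,r]$ there is a free scale $q\in[p,r]$ with
$$D(q)\ge\varphi(q)-(\tau(p)-\nu(p)).$$
\end{lemma}

\begin{proof}
Let $q\in[p,r]$ be the largest number with $\tau(q)-\nu(q)\le\tau(p)-\nu(p)$. The inequality follows from Lemma~\ref{lem:brush}. Suppose that $q$ is planar, with a witness $(\ell',u)$. As $\ell'$ is a function of $L$, we see from~\eqref{eq:turn} and (F5) that $\ell$ and $\ell'$ meet at an angle at least $\delta^{o(1)}$. Hence $z$, $L^*$, $L_q$ and $c_{q+u}$ determine $B_{q+u}$, and
$$
\nu(q+u)-\nu(q)\ge H(c_{q+u}\mid z,L^*,L_q)\ge\tau(q+u)-\tau(q).
$$
This contradicts the choice of $q$.
\end{proof}

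\subsection{Rotating planes}\label{sec:rot}
In case (a) of Lemma~\ref{lem:radial} the lines through a point lie close to a plane, as in the planebrush argument of Katz and Zahl~\cite{KZ}. By~\eqref{eq:turn}, this plane rotates as the point moves along a line.

\begin{lemma}\label{lem:rot}
In case (a) there is a free scale $p>0$ with $D(p)\ge\varphi(p)$.
\end{lemma}

\begin{proof}
Decrease $u_0$ so that $\varphi(u)=\beta u$ on $[0,u_0]$, and replace $c$ by $c_{u_0}$. We may assume that $c=c(z)$ is a function of $z$. Then $z$ determines $(B^{(2)}-cB^{(1)})_{u_0}$.

Call $s\in[0,u_0)$ \textit{rising} if $\tau(u)>\tau(s)$ for all $u>s$. The scale $0$ is rising, and so is some $p\in(0,u_0)$. A rising scale is free. Indeed, by~\eqref{eq:turn}, a witness makes an angle at least $\delta^{o(1)}$ with the direction of slope $c$, and then $(z,L_s)$ determines $B_{s+u}$ for small $u>0$.

The function
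$$F(s)=\min_{s\le u\le u_0}(h(u)-\beta u)$$
is Lipschitz and nondecreasing. By Lemma~\ref{lem:basic}~(i), restarted at $s$, we have $F(s)=h(s)-\beta s$ at rising scales. Hence $F(0)=0$ and $D(p)-\beta p=F(p)-2\tau(p)$, and it suffices to prove that $F'\ge2\tau'$ almost everywhere. This is clear where $\tau'=0$. If $\tau'(s)>0$ then $s$ is rising, so $F'(s)=h'(s)-\beta$ when both derivatives exist. Thus we have to show that
\begin{equation}\label{eq:deriv}
h'(s)\ge2\tau'(s)+\beta\quad\text{for almost all $s<u_0$ with }\tau'(s)>0 .
\end{equation}

Let $z^*$ be a copy of $z$ over $L$, and $c^*=c(z^*)$. By~\eqref{eq:turn} we have $|c-c^*|\ge\delta^{o(1)}$. Let $\eta\to0$ through the powers of $1/2$, and put $C=c^*_\eta$. The function $s\mapsto I(C;L_s\mid z)$ is nondecreasing and at most $\eta$. So its increment over $[s,s+\eta]$ has integral $O(\eta^2)$, and is $o(\eta)$ for almost all $s$. Fix such an $s$ at which $h$ and $\tau$ are differentiable and $\tau'(s)>0$. With $Y=(L_s,C)$ we then have
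\begin{equation}\label{eq:local}
H(L_{s+u}\mid z,Y)=\tau'(s)u+o(\eta),\qquad 0\le u\le\eta .
\end{equation}

Consider the line $L^\perp=L^{(2)}-CL^{(1)}$. Since $|c-C|\ge\delta^{o(1)}$, the variables $z$, $Y$ and $L^\perp_{s+u}$ determine $L_{s+u}$. We apply Lemma~\ref{lem:basic}~(i) to $L^\perp$, given $Y$, between the scales $s$ and $s+\eta$. By~\eqref{eq:local}, the number $v$ which it produces is $o(\eta)$. Hence
$$
I(z;L^\perp_{s+\eta}\mid Y)\ge\beta\eta-o(\eta).
$$
On the other hand, the identity
$$B^{(2)}-CB^{(1)}=(B^{(2)}-c^*B^{(1)})+(c^*-C)B^{(1)}$$
shows that $(z^*,L_s)$ determines $L^\perp_{s+\eta}$. By Lemma~\ref{lem:basic}~(ii),
$$
I(z;L_{s+\eta}\mid Y,L^\perp_{s+\eta})\ge H(L_{s+\eta}\mid z^*,L_s)=\tau'(s)\eta+o(\eta).
$$
The left sides of these two bounds add up to $I(z;L_{s+\eta}\mid Y)$. By~\eqref{eq:local} this is at most $(h'(s)-\tau'(s))\eta+o(\eta)$, and~\eqref{eq:deriv} follows.
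\end{proof}

\subsection{Many lines through a point}

\begin{lemma}\label{lem:many}
If $\tau(u)>u$ for all $u\in(0,r]$, then~\eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Let $C$ be independent of $(z,L)$ and uniform on $\delta\Z\cap[0,1]$. Put $L^\perp=(A^\perp,B^\perp)=L^{(2)}-CL^{(1)}$. We regard $(C,B_r^\perp)$ as a point of the line $x\mapsto B^{(2)}-xB^{(1)}$ and apply Lemma~\ref{lem:basic}~(i) given $(z,B_u)$. For each $u\le r$ we obtain $v=v(u)\in[u,r]$ with
$$
H(B_r^\perp\mid z,C,B_u)\ge\tau(v)-\tau(u)+r-v .
$$
Taking $u=0$ shows that $H(B_r^\perp\mid z,C)=r$. Hence $I(z;L_r^\perp\mid C)\ge r$ by Lemma~\ref{lem:basic}~(ii), and
$$
H(L_u\mid z,C,L_r^\perp)\ge\tau(v)-v,
$$
which is positive for $u>0$. We can therefore apply Lemma~\ref{lem:planar} to $L^{(1)}$, given $(C,L^\perp_r)$. For some $q$, and $v=v(q)\ge q$, we get
$$
G(r)\ge r+(\tau(v)-v)+\varphi(q)+r-q\ge\tau(v)+\varphi(v)+2(r-v),
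$$
since $\varphi(u)-u$ is nonincreasing.
\end{proof}

\subsection{Concluding the proof of Proposition~\ref{prop:free}}
Fix $\eps>0$. Call a scale $s$ \textit{good} if it is free and $D(s)\ge\varphi(s)-\eps s$. The scale $0$ is good, and good scales stay good in refinements. We refine repeatedly, securing at the $j$th step a good scale within $1/j$ of the supremum available in all further refinements. In a common refinement, the supremum $s_*$ of the good scales has the property that no refinement has a good scale larger than $s_*$.

We claim that $s_*$ is free. Otherwise we pass to a refinement with a witness $(\ell',u)$. The same line shows that all scales in $[s_*,s_*+u)$ are planar. Restart at a good scale $s<s_*$, and apply Lemma~\ref{lem:absorb} with $p=s_*-s$, noting that $\tau(p)\le2p$. We get a free scale $q\ge s_*$, so in fact $q\ge s_*+u$, with
$$
D(q)\ge D(s)+\varphi(q-s)-2(s_*-s)\ge\varphi(q)-\eps s-2(s_*-s).
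$$
If $s$ is close to $s_*$ then $q$ is good, a contradiction. Thus $s_*$ is free, and it is good by continuity.

If $s_*=r$, then~\eqref{eq:goal} holds up to $\eps r$. Otherwise restart at $s_*$, and let $\kappa=\inf\tau(u)/u$ for the restarted system.

Suppose that $\kappa\le1$. In case (a) of Lemma~\ref{lem:radial}, Lemma~\ref{lem:rot} and the subadditivity of $\varphi$ give a good scale larger than $s_*$. In case (b), choose $p>0$ with $\tau(p)\le(\kappa+\eps)p$. Then $\tau(p)-\nu(p)\le\eps p$, and Lemma~\ref{lem:absorb} gives such a scale. Both are impossible.

Hence $\kappa>1$ and Lemma~\ref{lem:many} applies. In the original system it gives $q\ge s_*$ with
\begin{align*}
G(r)&\ge G(s_*)+\tau(q)-\tau(s_*)+\varphi(q-s_*)+2(r-q)\\
&\ge\tau(q)+\varphi(q)+2(r-q)-\eps r .
\end{align*}
Since refinements do not change $G$ and $\tau$, we may let $\eps\to0$.

\subsection{Planks}
We now remove the assumption of freeness. Let $T=(A,B)$ be a line in $\R^3$ which is determined by $T_1$. Let $z$ be a point of $T$ at resolution $1$, whose time $t$ is a function of $z$, and let $H(t_u\mid T)\ge\varphi(u)$ on $[0,1]$.

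For $0\le b\le a\le1$, an \textit{$(a,b)$-plank} is a function $P$ of $T$, together with a unit vector $n=n(P)\in\R^2$, such that any two lines with the same value of $P$ satisfy
$$
|T-T'|\le\delta^{b-o(1)},\qquad |n\cdot(T-T')|\le\delta^{a-o(1)},
$$
where $n\cdot T=(n\cdot A,n\cdot B)$.

\begin{prop}\label{prop:plank}
Let $s\in[0,1]$. After a refinement there are numbers $s\le b_0\le a_0\le1$ and $q\in[0,1-b_0]$, an $(a_0,b_0)$-plank $P_0$ which is a function of $(z,T_s)$, and an $(a,b)$-plank $P$ which determines $P_0$, such that
$$a=\min\{1,a_0+q\},\qquad b=b_0+q$$
and
$$
I(z;T\mid P_0)\ge H(P\mid z,P_0)+\varphi(q)+2-a-b .
$$
\end{prop}

\begin{proof}
Consider all refinements and all $(a_0,b_0)$-planks $P_0$ with $b_0\ge s$ which are functions of $(z,T_s)$. One example is $T_s$. By diagonalisation the supremum of $a_0+b_0$ is attained, and we fix a maximiser. Put $r=1-b_0$ and $r'=1-a_0$. If $r=0$ we take $P=P_0$. So let $r>0$. From now on everything is conditional on $P_0$.

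Choose a line $T^0$ in each plank and define $L$ by
$$
L^{(1)}=\delta^{-b_0}\,n^\perp\cdot(T-T^0),\qquad L^{(2)}=\delta^{-a_0}\,n\cdot(T-T^0).
$$
These components are meaningful at resolutions $r$ and $r'$. To equalise them, let $N=(N_1,N_2)$ be independent and uniform on $\delta^{r-r'}\Z^2\cap[0,1)^2$. Define $\widetilde L=(\widetilde A,\widetilde B)$ and $\widetilde z$ by
$$
\widetilde L^{(1)}=L^{(1)}_r,\qquad \widetilde L^{(2)}=\bigl(L^{(2)}_{r'}+\delta^{r'}N\bigr)_r,\qquad
\widetilde z=\bigl(z,(\widetilde A^{(2)}+t\widetilde B^{(2)})_r\bigr).
$$
Then $\widetilde z$ is a point of $\widetilde L$ at resolution $r$, and~\eqref{eq:spread} holds. We have $H(\widetilde z\mid z)\le r-r'=H(\widetilde z\mid z,T,N_2)$, so
\begin{equation}\label{eq:noise}
I(\widetilde z;T,N_2\mid z)=0 .
\end{equation}
For $q\le r$ the variable $P=(P_0,L^{(1)}_q,L^{(2)}_{\min\{q,r'\}})$ is an $(a,b)$-plank, and
$$
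I(\widetilde z;\widetilde L)=I(z;T)+r-r',\qquad H(\widetilde L_q\mid\widetilde z)=H(P\mid z)+(q-r')_+ .
$$
Thus the result follows from Proposition~\ref{prop:free}, once we show that $0$ is free for $(\widetilde z,\widetilde L)$.

By the maximality of $P_0$ we have $H(L^{(1)}_v\mid z)>0$ for all $v>0$. Suppose that $(\ell',u)$ is a witness. By~\eqref{eq:noise} we have $I(\widetilde B;\ell'\mid z)=0$. As at the start of the proof of Lemma~\ref{lem:radial}, it follows that $z$ determines $\ell'_u$. If $r'=0$, this gives
$$u\ge H(\widetilde B_u\mid z)=u+H(L^{(1)}_u\mid z),$$
which is false. If $r'>0$, we may assume that $u\le r'$. As $\ell'_u$ is determined both by $z$ and by $(T,N)$, and $N$ is independent of $(z,T)$, it is determined by $T$. Let $n'$ be its unit normal. After a refinement, $(P_0,\ell'_u,(n'\cdot L)_u)$ is a function of $T$ and also of $(z,T_s)$. It confines each of $A$ and $B$ to a translate of the image of a $1\times\delta^u$ rectangle under a linear map with singular values $\delta^{b_0}$ and $\delta^{a_0}$, up to factors $\delta^{-o(1)}$. After one more refinement it is therefore an $(a',b')$-plank with $b'\ge b_0$, $a'\le a_0+u\le1$ and $a'+b'=a_0+b_0+u$. This contradicts the maximality of $P_0$.
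\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}

\subsection{Pruned wave packet expansions}
Let $K\ge2$ and $0\le i\le J$ be integers, and put
$$
R=K^{2J},\qquad d=K^i,\qquad m=\min\{i,J-i\}.
$$
We consider finite sets $X\subseteq\Z^2\times\{0,\ldots,R-1\}$ such that, with $\cB$ and $\cI$ as in~\eqref{eq:w},
\begin{equation}\label{eq:X}
\#\bigl(X\cap(\cB\times\cI)\bigr)\le K\bigl(|\cI|+r^2/d^2\bigr).
\end{equation}

Fix a real function $\chi\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\Z^2}\chi(\zeta-k)^2=1$. A \textit{packet of level $j$} is a triple
$$
\fp=(t,y,\xi)\in K^{2j}\Z\times K^j\Z^2\times K^{-j}\Z^2,\qquad 0\le t<R,\quad |\xi|_\infty\le1+3K^{-j}.
$$
Its \textit{interval} is $[t,t+K^{2j})$. Let $\phi_\fp$ be the function for which $U(t)\phi_\fp$ has Fourier transform $(K^j/2\pi)\chi(K^j(\zeta-\xi))e^{-iy\cdot\zeta}$. For fixed $j$ and $t$ these functions belong to a Parseval frame. The restriction on $\xi$ allows us to expand in them any $\phi_\fq$ of a higher level, and any $g$ as in Theorem~\ref{thm:mean}.

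For $m<j\le J$ and packets $\fp$, $\fq$ of levels $j-1$, $j$, put $M_j(\fp,\fq)=\langle\phi_\fq,\phi_\fp\rangle$. We regard the points $z=(y,t)\in X$ as objects of level $m-1$, and put $M_m(z,\fq)=U(t)\phi_\fq(y)$. In both cases the entry is replaced by $0$ unless the time of the lower object lies in the interval of $\fq$. For $j>m$, the rows of $M_j$ with a given time form a contraction of $\ell^2$. Also, $M_j(\fp,\fq)=0$ unless $|\xi_\fp-\xi_\fq|_\infty\le2K^{1-j}$, and integration by parts gives, for every $Q>0$,
\begin{equation}\label{eq:entries}
M_j(\fp,\fq)\ll_Q K^{-1}\bigl(1+K^{-j}|y_\fp-y_\fq-(t_\fp-t_\fq)\xi_\fq|\bigr)^{-Q}.
\end{equation}
The same bound holds for $M_m$, with $K^{-m}$ in place of the factor $K^{-1}$.

Given any sets $\cP_j$ of packets of level $j$, we define
$$
\cN_j=M_m\one_{\cP_m}M_{m+1}\one_{\cP_{m+1}}\cdots M_j\one_{\cP_j},\qquad \cN=\cN_J .
$$
Let $\cE(J,i,K)$ be the supremum of $\|\cN\|_2^2$ over all $X$ and all $\cP_j$. Trivially $\cE(J,i,K)\ll R$. Put
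$$
\Psi(J,i)=\max\{(4J-5i)/3,\ J-i,\ 0\}
$$
and
$$
\omega=\limsup_{J\to\infty}\frac1J\max_{0\le i\le J}\Bigl(\limsup_{K\to\infty}\frac{\log\cE(J,i,K)}{\log K}-\Psi(J,i)\Bigr).
$$

\begin{lemma}\label{lem:reduce}
If $\omega\le0$, then Theorem~\ref{thm:mean} holds.
\end{lemma}

\begin{proof}
Let $R$, $d$, $w$ and $g$ be as in the theorem, and put $u(y,t)=U(t)g(y)$. We may assume that $d\le R^{1/2}$. Fix a large $J$, let $K=\lceil(5R)^{1/(2J)}\rceil$ and round $d$ down to a power of $K$. This changes the claimed bound by a factor $K^{O(1)}=R^{O(1/J)}$.

If no packets are removed, then $\cN$ maps the coefficients of $g$ to the restriction of $u$ to $X$. Translating in time, we get the claimed bound for $\sum_{z\in X}|u(z+z_0)|^2$, for any $z_0\in\R^3$ and any $X\subseteq\Z^3\cap[-2R,2R]^3$ satisfying~\eqref{eq:X}.

Since $u$ has bounded Fourier support, $|u|^2\ll|u|^2*\varrho$ with $\varrho(z)=(1+|z|)^{-100}$. Hence
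$$
\int|u|^2\,dw\ll\int_{[0,1]^3}\sum_{z\in\Z^3}|u(z+z_0)|^2\,(w*\varrho)(z+z_0)\,dz_0 ,
$$
and the terms with $z\notin[-2R,2R]^3$ are negligible. Include each remaining $z$ in $X$ independently, with probability a small constant times $(w*\varrho)(z+z_0)$. By~\eqref{eq:w} and the Chernoff bound, \eqref{eq:X} fails with probability $O_J(R^{-100})$. Taking expectations completes the proof.
\end{proof}

\subsection{Bounds for one level}
We recall the decoupling theorem~\cite[Theorem~1.1]{BD}. Let $F=\sum F_\xi$, where the functions $F_\xi$ have Fourier supports in the $O(N^{-2})$-neighbourhoods of boundedly overlapping $O(N^{-1})$-caps of a bounded part of the parabola, or of the paraboloid in $\R^3$. Then
$$
\|F\|_p\ll N^\eps\Bigl(\sum\|F_\xi\|_p^2\Bigr)^{1/2}
$$
with $p=6$ or $p=4$, respectively. By the Fubini theorem, the first case extends to parabolic cylinders.

A set of frequencies of level $j$ is \textit{$\lambda$-striped} if it is covered by $\lambda$ parallel strips of width $K^{-j}$.

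\begin{lemma}\label{lem:level}
Let $M$ be the restriction of $M_j$ to the columns with a given time and with frequencies in a set $\Omega$ of at most $\mu$ elements.
\begin{itemize}
\item[(i)] If $j>m$ and $\Omega$ lies in a square of side $K^{1-j}$, then
$$\|M\|_\infty\ll\mu/K,\qquad \|M\|_4^4\ll K^\eps\mu .$$
If $\Omega$ is also $\lambda$-striped, then $\|M\|_6^3\ll K^{\eps-1}\lambda\mu$.
\item[(ii)] If $j=m$, then $\|M\|_\infty\ll\mu K^{-m}$. If $\Omega$ is also $1$-striped, then $\|M\|_6^3\ll K^{1+\eps m}\mu K^{-3m/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $\ell^\infty$ bounds follow from~\eqref{eq:entries}. In (i), by Galilean invariance and parabolic scaling, we may assume that the lower level has unit scale, and we put $N=K$. In (ii) we put $N=K^m$. Let the interval be $[0,N^2)$, and let $\eta$ be a Schwartz function with $|\eta|\ge1$ on $[0,1]$ and with Fourier support in $[-1,1]$. Write
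$$
F=\eta(t/N^2)\sum_\fq a_\fq U(t)\phi_\fq=\sum_{\xi\in\Omega}F_\xi .
$$
Then $\sum_\xi\|F_\xi\|_p^p\ll N^{4-p}\|\va\|_p^p$, where $\va=(a_\fq)$. The entries of $M\va$ are bounded by the values, at $1$-separated points, of $O(1)$ smooth frequency projections of $F$. So $\|M\va\|_p\ll\|F\|_p$. Decoupling and the H\"older inequality now give the $\ell^4$ bound.

Over a strip of width $O(1/N)$ the paraboloid is within $O(N^{-2})$ of a parabolic cylinder. By interpolation between $L^2$ and $L^\infty$, decoupling in $L^6$ into $\lambda$ parallel strips costs $O(\lambda^{1/3})$. Therefore
$$
\|F\|_6^6\ll N^\eps\lambda^2\mu^2\sum_\xi\|F_\xi\|_6^6\ll N^{\eps-2}\lambda^2\mu^2\|\va\|_6^6 ,
$$
which completes (i). In (ii), the Fourier support of $F$ lies in a box of size $O(1)\times O(1/N)\times O(1)$. Its dual box has its long side, of length $N\le d$, orthogonal to the time axis. By~\eqref{eq:X}, each translate of the dual box contains $O(K)$ points of $X$. Thus $\sum_{z\in X}|F(z)|^6\ll KN^{-1}\|F\|_6^6$, and (ii) follows.
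\end{proof}

\subsection{An extremal configuration}\label{sec:extremal}
Suppose from now on that $\omega>0$, and fix $\eps>0$ sufficiently small in terms of $\omega$. Choose a sequence of $J\to\infty$, $i$, $K$, $X$ and $\cP_j$ which realises $\omega$, with $i/J\to\sigma\in[0,1]$. We let $K$ grow as fast as we please in terms of $J$. In particular, constants depending on $J$, and the quantity $(\log R)^{O(J^2)}$, are $K^{o(1)}$. Put
\begin{gather*}
\delta=K^{-J}=R^{-1/2},\qquad \vartheta=\lim m/J=\min\{\sigma,1-\sigma\},\\
\psi(u)=\max\{(4u-5\sigma)/3,\ u-\sigma,\ 0\},\qquad e(u)=\psi(u)+\omega u .
\end{gather*}
Then $K=\delta^{-o(1)}$ and $\|\cN\|_2^2\ge\delta^{-e(1)+o(1)}$.

The operator $\cN_j$ is a direct sum, over the intervals of level $j$, of time translates of operators of the same kind with parameters $(j,\min\{i,j\})$. Indeed, the lowest level for these parameters is at most $m$, and we may insert the missing levels without removing any packets. So, for all choices of the sets involved, and uniformly in $j$,
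\begin{equation}\label{eq:induct}
\|\cN_j\|_2^2\le\delta^{-e(j/J)-o(1)} .
\end{equation}

\subsubsection*{Chains}
Tile $\R^2$ by squares of side $W=K^{J+1}$. A \textit{cell} of level $j$ is the set of packets of that level with given $t$ and $\xi$, and with $y$ in a given square. The centre of the square is the \textit{position} of the cell. A \textit{family} $F$ of level $j>m$ is the set of cells with a given time $t_F$ and position $y_F$, and with $\xi$ in a given square of the grid of side $K^{1-j}$, whose centre we call $\xi_F$. At level $m$ we impose no condition on $\xi$, and put $\xi_F=0$.

A cell of level $j-1$, or a point of $X$ if $j=m$, is \textit{adjacent} to all cells of a family $F$ of level $j$ if
\begin{itemize}
\item its time $t$ lies in the interval of $F$;
\item its position is within $C_0W$ of $y_F+(t-t_F)\xi_F$;
\item for $j>m$, its frequency $\xi$ satisfies $|\xi-\xi_F|_\infty\le3K^{1-j}$.
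\end{itemize}
Here $C_0$ is a large absolute constant. Each cell or point is adjacent to $O(1)$ families of the next level. Each cell of level $j>m$ is adjacent to $O(1)$ cells of level $j-1$ with a given time.

We delete all entries of the $M_j$ between non-adjacent objects. By~\eqref{eq:entries}, and since $K^{2m}\le W$, this changes each $\cN_j$ by $O(R^{-100})$ in norm. So~\eqref{eq:induct} remains true.

A \textit{chain} is a sequence $(z,v_m,\ldots,v_J)$ of a point and of cells in which neighbours are adjacent. If $z=(y,t)$, and $v_J$ has position $y_J$ and frequency $B$, then
\begin{equation}\label{eq:chain}
\xi_{v_j}=B+O(K^{-j}),\qquad y=y_J+tB+O(JW).
\end{equation}
In particular each top cell is joined only to points within distance $O(R)$ of it. Losing a constant factor in $\|\cN\|_2$, we may thus assume that $|y-y_0|\le R$ on $X$, for some $y_0$. There are now $R^{O(1)}$ chains. By dyadic pigeonholing there is a vector $\va$, with nonzero entries of modulus between $1$ and $2$, such that
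\begin{equation}\label{eq:large}
\|\cN\va\|_2^2\ge\delta^{-e(1)+o(1)}\|\va\|_2^2 .
\end{equation}

\subsubsection*{Uniformisation}
A \textit{system} $V$ consists of a set $V_{m-1}\subseteq X$ and of sets $V_m,\ldots,V_J$ of cells, where the cells of $V_J$ meet the support of $\va$. Let $\cN_V$ be the corresponding restriction of $\cN$, and let $Z(V)$ be the number of chains in $V$. We always discard the elements which lie on no chain.

Choose $V$ to maximise $\|\cN_V\va\|_2\,Z(V)^{-1/J}$. Then~\eqref{eq:large} holds for $\cN_V$. Suppose that we label the elements of each level with $(\log R)^{O(1)}$ labels. By the triangle inequality, some subsystem $V'$ with one label at each level has $\|\cN_{V'}\va\|_2\ge(\log R)^{-O(J)}\|\cN_V\va\|_2$. By maximality, $Z(V')\ge Z(V)/K$. The same is true after two successive labellings, which we now describe.

First, let $n^-(v)$ and $n^+(v)$ be the numbers of partial chains in $V$ from $v$ down to $X$ and from $v$ up to level $J$. We label $v$ by their dyadic sizes. In the resulting subsystem $n_j^\pm\le n^\pm(v)<2n_j^\pm$ at level $j$. Since an element adjacent to one cell of a family is adjacent to all of them, each family of level $j$ now contains at most
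$$\mu_j=2n^+_{j-1}/n_j^+$$
cells.

Secondly, consider a family of level $j>m$. For $\lambda=1,2,4,\ldots$ in turn, we remove $\lambda$-striped sets of at least $K^{-\eps}\mu_j$ cells for as long as possible, and label the removed cells by $\lambda$. We stop at a value $\lambda\ll K$ for which the whole family is $\lambda$-striped, and give this label also to the cells left over. In a family of level $m$, we remove $1$-striped sets of at least $\delta^\eps\mu_m$ cells for as long as possible. We label the removed cells \textit{narrow} and the others \textit{broad}.

We denote the final subsystem again by $(X,V_m,\ldots,V_J)$, its operators by $M_j$ and $\cN_j$, and its number of chains by $Z$. We restrict $\va$ to $V_J$. Then~\eqref{eq:induct} and~\eqref{eq:large} hold, and
\begin{equation}\label{eq:Z}
Z\ge\delta^{o(1)}\max\Bigl\{\#X\prod_{j=m}^J\mu_j,\ \ n_J^-\,\#V_J\Bigr\}.
\end{equation}
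Moreover, there are numbers $\lambda_j\ll K$ with the following properties.
\begin{itemize}
\item[(S1)] For $j>m$, the cells of $V_j$ in any family form a union of $O(K^\eps)$ sets which are $\lambda_j$-striped. If $\lambda_j>1$, then any $\lambda_j/2$-striped set of them has fewer than $K^{-\eps}\mu_j$ elements.
\item[(S2)] In the \textit{narrow case}, the cells of $V_m$ in any family form a union of at most $\delta^{-\eps}$ sets which are $1$-striped. In the \textit{broad case}, any $1$-striped set of them has fewer than $\delta^\eps\mu_m$ elements.
\end{itemize}

\subsection{From norms to entropy}
Choose a chain uniformly at random, and put $T=(A,B)$ with $A=(y_J-y_0)/R$. By~\eqref{eq:chain}, $z$ is a point of $T$ at resolution $1$. Its time is the original time divided by $R$, and we now denote it by $t$. We refine so that the variables are flat, and write $\tau(u)=H(T_u\mid z)$. Put
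$$
\varphi_0(u)=\psi(1)-\psi(1-u/2),\qquad \varphi(u)=\varphi_0(u)+\omega u/2 .
$$

\begin{lemma}\label{lem:spread}
For $0\le u\le1$ we have $H(t_u\mid T)\ge\varphi(u)$.
\end{lemma}

\begin{proof}
Let $j=\lceil(1-u/2)J\rceil$, so that the intervals of level $j$ have length $R\delta^{u+o(1)}$. A cell of $V_J$ is joined to at most $\Lambda=2n_J^-/n_j^-$ cells of $V_j$. The rows of $M_{j+1}\cdots M_J$, with all restrictions included, which belong to a given interval form an operator of norm at most $2$. It involves only the top cells joined to that interval. Hence $\|\cN\|_2^2\le4\Lambda\|\cN_j\|_2^2$, and~\eqref{eq:induct} and~\eqref{eq:large} give $\Lambda\ge\delta^{-\varphi(u)+o(1)}$.

At most $O(1)^Jn_j^-$ chains have a given top cell and a given interval of level $j$. By~\eqref{eq:Z}, their total probability is at most $\delta^{-o(1)}/(\Lambda\,\#V_J)$. Since $T$ takes at most $\#V_J$ values, the result follows.
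\end{proof}

In particular $\varphi(u)\le u$, so Proposition~\ref{prop:plank} is applicable.

\begin{lemma}\label{lem:norms}
In any refinement, let $P$ be an $(a,b)$-plank with $b\ge\vartheta$. Then
\begin{equation}\label{eq:A}
2e(1)\le H(z\mid T)+H(P\mid z)-a-b+\frac{e(a)+e(b)}2+O(\eps).
\end{equation}
In the narrow case, if $b=\vartheta$, we also have
\begin{equation}\label{eq:B}
2e(1)\le H(z\mid T)+H(P\mid z,T_\vartheta)-a-\frac\vartheta2+\frac{e(a)}2+O(\eps).
\end{equation}
The implied constants are absolute.
\end{lemma}

\begin{proof}
Choose levels $m\le j_b\le j_a\le J$ with $j_b/J\to b$ and $j_a/J\to a$, and with $j_b=m$ if $b=\vartheta$. We write $\HH$ for the Shannon entropy, and $\overline x=\log x/\log(1/\delta)$.

Let $n^*$ be the normal $n(P)$ rounded to precision $1/K$. Let $F_j$ be the family of $v_j$, and let $\cG_j=(z,n^*,v_m,\ldots,v_{j-1},F_j)$. The numbers
$$\Delta_j=\log\mu_j-\HH(v_j\mid\cG_j)$$
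are nonnegative. The chain has entropy $\log Z-o(\log(1/\delta))$, while $n^*$ takes $O(K)$ values and each $F_j$ takes $O(1)$ values given the preceding element. So the chain rule and~\eqref{eq:Z} yield
\begin{equation}\label{eq:defect}
\sum_{j=m}^J\Delta_j=o(\log(1/\delta)).
\end{equation}
By~\eqref{eq:chain}, the pair $(z,T)$ determines the chain, and $(z,T_b)$ determines it up to level $j_b$. Hence
\begin{equation}\label{eq:mu}
\overline{\#X}-\overline{\#V_J}+\sum_{j=m}^J\overline{\mu_j}\le H(z\mid T)+o(1),\qquad
\sum_{j=m}^{j_b}\overline{\mu_j}\le\tau(b)+o(1).
\end{equation}

Next we claim that
\begin{equation}\label{eq:lambda}
\sum_{j_b<j\le j_a}\overline{\lambda_j}\le H(P\mid z,T_b)+o(1).
\end{equation}
Tile the plane by strips of width $K^{-j}$ orthogonal to $n^*$, and let $S_j$ be the strip containing $\xi_{v_j}$. Let $p_j$ be the probability that $S_j$ has conditional probability at least $2/\lambda_j$ given $\cG_j$. Then $\HH(S_j\mid\cG_j)\ge(1-p_j)\log(\lambda_j/2)$, and (S1) implies that $\Delta_j\ge\eps p_j\log K-\log2$. As $\lambda_j\ll K$, we get
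$$
\HH(S_j\mid\cG_j)\ge\log\lambda_j-O\bigl((1+\Delta_j)/\eps\bigr).
$$
For $j\le(a-o(1))J$, the value of $P$ gives $n\cdot\xi_{v_j}$ up to $O(K^{-j})$. Together with $F_j$ it gives $(n^*-n)\cdot\xi_{v_j}$ to the same precision. So $S_j$ takes $O(1)$ values given $(P,\cG_j)$. The mutual information of $P$ and $v_j$ given $\cG_j$ is therefore at least $\HH(S_j\mid\cG_j)-O(1)$. Summing over $j>j_b$ by the chain rule, and using~\eqref{eq:defect}, we obtain~\eqref{eq:lambda}.

The support of $\va$ has at least $\#V_J$ elements. By the H\"older inequality and the Riesz--Thorin theorem,
\begin{gather*}
\|\cN\va\|_2^4\ll\frac{\#X}{\#V_J}\,\|\cN\|_4^4\,\|\va\|_2^4,\\
\|\cN_{j_a}\|_4^4\le\|\cN_{j_a}\|_2\|\cN_{j_a}\|_6^3,\qquad
\|\cN_{j_b}\|_6^3\le\|\cN_{j_b}\|_2\|\cN_{j_b}\|_\infty^2 .
\end{gather*}
Each row of $M_j$ meets $O(1)$ families, so Lemma~\ref{lem:level} and (S1) bound the norms of $M_j$. We use the $\ell^\infty$ bound for $j\le j_b$, the $\ell^6$ bound for $j_b<j\le j_a$, and the $\ell^4$ bound for $j>j_a$. With~\eqref{eq:induct} and~\eqref{eq:large} this gives
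\begin{align*}
2e(1)\le{}&\overline{\#X}-\overline{\#V_J}+\frac{e(a)}2+\Bigl[\frac{e(b)}2+2\sum_{j\le j_b}\overline{\mu_j}-2b\Bigr]\\
&+\sum_{j_b<j\le j_a}\bigl(\overline{\mu_j}+\overline{\lambda_j}\bigr)-(a-b)+\sum_{j>j_a}\overline{\mu_j}+O(\eps)+o(1).
\end{align*}
Now~\eqref{eq:A} follows from~\eqref{eq:mu} and~\eqref{eq:lambda}, because $\tau(b)+H(P\mid z,T_b)=H(P\mid z)$.

The expression in square brackets is our bound for $\|\cN_{j_b}\|_6^3$. In the narrow case with $j_b=m$, Lemma~\ref{lem:level}~(ii) and (S2) allow us to replace it by $\overline{\mu_m}-3\vartheta/2+O(\eps)$. This gives~\eqref{eq:B}.
\end{proof}

\subsection{Concluding the proof}
Put $\Delta=2-2\sigma$. Considering $\sigma\le1/2$ and $\sigma\ge1/2$ separately, we find that
\begin{equation}\label{eq:values}
\Delta=\tfrac32\psi(1)+\tfrac12\vartheta,\qquad \Delta\le2\psi(1).
\end{equation}
The function $\psi$ is convex, vanishes on $[0,\sigma]$, and has slope $1$ or $4/3$ after that. So $\varphi_0$ is concave, has slope $1/2$ or $2/3$ for $u<\Delta$, and is constant for $u\ge\Delta$. Note also that $\vartheta\le\Delta$.

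In the broad case put $s=0$. In the narrow case let $s$ maximise $u-\tau(u)-\varphi_0(u)$ on $[0,\vartheta]$. We apply Proposition~\ref{prop:plank} with this $s$.

Given $P_0$, the point $z$ lies in $\delta^{-b_0-o(1)}$ sets $\cB\times\cI$ with radius and length $R\delta^{b_0}$. By~\eqref{eq:X},
$$H(z\mid P_0)\le2+\Delta-\min\{b_0,\Delta\}.$$
We also have $H(z\mid T)=H(z\mid P_0)-I(z;T\mid P_0)$ and $H(P\mid z)=\tau(s)+H(P\mid z,P_0)$. Therefore
\begin{equation}\label{eq:gain}
H(z\mid T)+H(P\mid z)-a-b\le\Delta-\Upsilon,
\end{equation}
where $\Upsilon=\min\{b_0,\Delta\}-\tau(s)+\varphi(q)$. The function $\min\{u,\Delta\}-\varphi_0(u)$ is nondecreasing, and $\varphi_0(b_0)+\varphi(q)\ge\varphi_0(b)$. So
\begin{equation}\label{eq:Ups}
\Upsilon\ge s-\tau(s)-\varphi_0(s)+\varphi_0(b)\ge\varphi_0(b).
\end{equation}
We show that $\omega\le C\eps$, with an absolute constant $C$, in each of three cases.

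\textbf{Case 1.} Suppose that $b\ge\vartheta$. By~\eqref{eq:A} and \eqref{eq:values}--\eqref{eq:Ups},
$$
\omega\le\tfrac12\vartheta-\bigl(\varphi_0(b)-\tfrac12\psi(b)\bigr)+O(\eps).
$$
The function $\varphi_0(b)-\psi(b)/2$ is concave. At $b=\vartheta$ it is at least $\vartheta/2$. At $b=1$ it equals
$$
\tfrac12\psi(1)-\psi(1/2)=\begin{cases}\min\{5\sigma,1+\sigma\}/6&\text{if }\ \sigma\le1/2,\\ (1-\sigma)/2&\text{if }\ \sigma\ge1/2,\end{cases}
$$
which is also at least $\vartheta/2$. Hence $\omega\le C\eps$.

\smallskip
In the other two cases $b<\vartheta$. Then $P'=(P,T_\vartheta)$ is an $(a',\vartheta)$-plank with $a'=\max\{a,\vartheta\}$.

\smallskip
\textbf{Case 2.} Suppose that $b<\vartheta$ and that we are in the broad case. Then $P_0$ is a function of $z$. If $a_0\ge\vartheta$, then $z$ confines $\xi_{v_m}$ to $\delta^{-o(1)}$ strips of width $K^{-m}$. By (S2) this gives $\Delta_m\ge(\eps-o(1))\log(1/\delta)$, contrary to~\eqref{eq:defect}. Thus $a_0<\vartheta\le\sigma$. As $q\le b<\sigma$, we get
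$$\psi(a')\le\psi(\sigma+q)=q\le2\varphi_0(b)\le2\Upsilon.$$
Since $H(P'\mid z)\le H(P\mid z)+(a'-a)+(\vartheta-b)$, the bound~\eqref{eq:gain} also holds for $P'$. Applying~\eqref{eq:A} to $P'$, we obtain
$$
2\psi(1)+\omega\le\Delta-\Upsilon+\tfrac12\psi(a')+O(\eps)\le\Delta+O(\eps).
$$
By~\eqref{eq:values}, we have $\omega\le C\eps$.

\textbf{Case 3.} Suppose that $b<\vartheta$ and that we are in the narrow case. By~\eqref{eq:Ups} and the choice of $s$, we have $\Upsilon\ge b-\tau(b)$. Also $H(P'\mid z,T_\vartheta)\le H(P\mid z)-\tau(b)$. Applying~\eqref{eq:B} to $P'$ and using~\eqref{eq:gain}, we obtain
$$
\tfrac32e(1)\le\Delta-\Upsilon+b-\tau(b)-\tfrac12\vartheta+O(\eps)\le\tfrac32\psi(1)+O(\eps).
$$
Again $\omega\le C\eps$.

\smallskip
This contradicts the choice of $\eps$ in Section~\ref{sec:extremal}. Hence $\omega\le0$, and Theorem~\ref{thm:mean} follows from Lemma~\ref{lem:reduce}.

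\section{Proof of the upper bound of Theorem~\ref{thm:main}}

\subsection{The measure attached to a curve}
Let $R$ be large, let $\widehat f$ be supported in $\{R/8\le|\xi|\le R/2\}$, and let $d$ be given by~\eqref{eq:d}. By the Littlewood--Paley decomposition, it is enough to show that
\begin{equation}\label{eq:linear}
\int_\cB|U(t(x))f(\gamma(x,t(x)))|^2\,dx\ll_\cB R^{2s(\alpha)+\eps}\|f\|_2^2
\end{equation}
for every measurable function $t:\cB\to[0,1]$.

Let $w$ be the image of the measure $R^2d^{-2}\,dx$ on $\cB$ under the map
$$x\mapsto\bigl(R\gamma(x,t(x)),\,R^2t(x)\bigr).$$
Suppose that $x$ and $x'$ are both mapped into the product of a disc of radius $r$ and an interval $\cI$. Since $\gamma\in\Gamma_\alpha$, we have $R|x-x'|\ll r+d|\cI|^\alpha$. So this product has measure $O(r^2/d^2+|\cI|^{2\alpha})$. As $\alpha\le1/2$, the measure $w$ satisfies~\eqref{eq:w} up to a constant factor. It is supported where $|y|\ll_\cB R$ and $0\le t\le R^2$.

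\subsection{Concluding the proof}
Put $g(y)=f(y/R)$. The left side of~\eqref{eq:linear} equals $d^2R^{-2}\int|U(t)g(y)|^2\,dw$, and $\|g\|_2=R\|f\|_2$. Note that
$$
d^2\left(R^{2/3}d^{-5/3}+R^{1/2}d^{-1}+1\right)=R^{1-2\alpha/3}+R^{3/2-2\alpha}+R^{2-4\alpha}\asymp R^{2s(\alpha)}.
$$

It remains to localise in time, in the spirit of~\cite{Lee,CLV}. Let $kR\le t\le(k+1)R$ and $(k-1)R\le t_0\le kR$. The frequencies of $g$ are bounded. So on the support of $w$, up to an error $O(R^{-100}\|g\|_2)$, the function $U(t)g$ is the evolution of a smooth frequency projection of $\one_{\{|y|\le CR\}}U(t_0)g$. By Theorem~\ref{thm:mean},
\begin{multline*}
d^2\int_{kR\le t\le(k+1)R}|U(t)g|^2\,dw\\
\ll_\cB R^{2s(\alpha)+\eps}\int_{|y|\le CR}|U(t_0)g|^2\,dy+R^{-50}\|g\|_2^2 .
\end{multline*}
We average over $t_0$ and sum over $0\le k\le R$. Since $|\xi|\asymp1$ on the support of $\widehat g$, the local smoothing estimate of Sj\"olin~\cite{Sj} and Vega~\cite{Vega} gives
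$$
\int_\R\int_{|y|\le CR}|U(t_0)g(y)|^2\,dy\,dt_0\ll_C R\,\|g\|_2^2 ,
$$
and~\eqref{eq:linear} follows.

\section{Proof of the lower bound of Theorem~\ref{thm:main}}

\subsection{Large values along a curve}

\begin{lemma}\label{lem:example}
Let $R$ be large and let $d$ be given by~\eqref{eq:d}. There are a Schwartz function $g\ne0$ with frequencies of size $O(1)$, and a map $\Theta:\R\to\R^2$ supported in $[R,100R]$, such that
\begin{equation}\label{eq:Theta}
|\Theta(t)-\Theta(t')|\ll d|t-t'|^\alpha
\end{equation}
and
$$
\sup_{R\le t\le100R}|U(t)g(y+\Theta(t))|\gg R^{s(\alpha)-1}\|g\|_2,\qquad y\in[0,R/2]^2 .
$$
\end{lemma}

\begin{proof}
Let $c>0$ be a small absolute constant. Let $\eta\ne0$ be a Schwartz function on $\R$ with $\widehat\eta\ge0$ supported in $[-c,c]$. For $1\le\rho\le R$ we consider the one-dimensional solutions
\begin{align*}
v(y,t)&=U(t-2R)\Bigl[\eta(\cdot/R)\sum_{1\le k\le\rho}e^{ik\,\cdot/\rho}\Bigr](y),\\
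v_0(y,t)&=U(t-2R)\bigl[\eta(\cdot/R^{1/2})\,e^{i\,\cdot}\bigr](y).
\end{align*}
Their $L^2$ norms are of order $(\rho R)^{1/2}$ and $R^{1/4}$. Put $t_j=2R+4\pi\rho^2j$. For $|y|,|t|\le100R$, all phases in the Fourier integral for $v$ are $O(c)$ modulo $2\pi$ when $y\in2\pi\rho\Z$ and $t\in[t_j,t_j+c]$. At these points $|v|\gg\rho$. Similarly, $|v_0|\gg1$ when $|t|\le100R$ and $|y-(t-2R)|\le100R^{1/2}$. Let $M=\lceil\rho/d\rceil$.

\textbf{Case 1.} Let $\alpha\le3/8$. We take
$$\rho=\max\{d,R^{1/4}d^{1/2}\}=R^{s(\alpha)},\qquad U(t)g(y)=v(y_1,t)\,v(y_2,t).$$
Cover $[0,2\pi\rho]^2$ by $M^2$ squares of side $2\pi d$. For $0\le j<M^2$, let $\Theta$ fill the $j$th square during $[t_j,t_j+c]$, along a rescaled $1/2$-H\"older Peano curve. Either $M=1$ or $M^2\rho^2\le4R$, so all these times are less than $60R$. For every $y$, at one of them we have $y+\Theta(t)\in2\pi\rho\Z^2$. Then $|U(t)g|\gg\rho^2\gg\rho R^{-1}\|g\|_2$, as required.

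\textbf{Case 2.} Let $\alpha\ge3/8$. We take
$$\rho=R^{1/6}d^{1/3}\ge d,\qquad U(t)g(y)=v_0(y_1,t)\,v(y_2,t).$$
Cover $[0,2\pi\rho]$ by $M$ intervals of length $2\pi d$, indexed modulo $M$. Let $\Theta=(0,\Theta_2)$, where $\Theta_2$ sweeps the $j$th interval at constant speed during $[t_j,t_j+c]$, for all $j$ with $2R\le t_j\le3R$. Since $4\pi\rho^2M\le8\pi R^{1/2}$, for every $y\in[0,R/2]^2$ one of these times satisfies $|y_1-(t-2R)|\le100R^{1/2}$ and $y_2+\Theta_2(t)\in2\pi\rho\Z$. Then
$$|U(t)g|\gg\rho\gg\rho^{1/2}R^{-3/4}\|g\|_2=R^{s(\alpha)-1}\|g\|_2 .$$

In both cases we put $\Theta=0$ outside $(R,100R)$ and interpolate linearly on the remaining gaps. The bound~\eqref{eq:Theta} holds on each $[t_j,t_j+c]$, because $\alpha\le1/2$. We have $\Theta\ll\rho$, each gap has length $\gg\min\{\rho^2,R\}$, and $\rho\le d\min\{\rho^2,R\}^\alpha$. So~\eqref{eq:Theta} holds on each gap, and also whenever a whole gap lies between $t$ and $t'$. The other cases follow from the triangle inequality.
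\end{proof}

\subsection{Concluding the proof}
Let $R$ run through the large powers of $1000$, and write $g_R$ and $\Theta_R$ for the objects of Lemma~\ref{lem:example}. Put
$$
f_R(x)=g_R(Rx),\qquad \theta(t)=\sum_RR^{-1}\Theta_R(R^2t).
$$
The summands have disjoint supports, contained in $[1/R,100/R]$, and by~\eqref{eq:d} and~\eqref{eq:Theta} they are uniformly $\alpha$-H\"older. So $\theta$ is $\alpha$-H\"older and $\theta(0)=0$.

By compactness, for each $R$ finitely many times suffice in Lemma~\ref{lem:example}. We rescale them and arrange all of them in one sequence $t_k\to0$. We may assume that $0\le s<s(\alpha)$. Then
$$
\sup_k|U(t_k)f_R(x+\theta(t_k))|\gg R^{s(\alpha)-s}\|f_R\|_{H^s},\qquad x\in[0,1/2]^2 .
$$
Thus this maximal operator, acting from $H^s$ to functions on $[0,1/2]^2$, is not continuous in measure at $0$. By the Banach principle, for some $f\in H^s$ it is infinite on a set of positive measure. This completes the proof of Theorem~\ref{thm:main}.

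\end{document}
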